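\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathcal V}
\newcommand{\GR}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exp}{\operatorname{Exp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title[Indicial maps and Fredholm conditions]{Indicial maps and Fredholm conditions on manifolds with a Lie structure at infinity}
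\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct indicial maps for the pseudodifferential algebra of Ammann, Lauter, and Nistor on an arbitrary manifold with a Lie structure at infinity. We prove that these maps and the principal symbol always characterize the Fredholm operators on H\"older spaces. On Sobolev spaces they do so for all boundary fibrations of finite type, for all Lie manifolds of dimension at most two, and for all real-analytic Lie manifolds of dimension three. The integrating groupoid is not assumed to be Hausdorff or amenable. Both bounds on the dimension are sharp. In particular, there is a three-dimensional Lie manifold whose only limit at infinity is $\HH^2\times\RR$, but whose Laplacian is not Fredholm.
\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

Let $M_0$ be the interior of a compact manifold with corners $M$, and let $\VV$ be a Lie algebra of vector fields on $M$ that defines a Lie structure at infinity on $M_0$. Melrose's program \cite{Melrose} asks for a pseudodifferential calculus adapted to the \emph{Lie manifold} $(M,\VV)$. In the examples on which the program is modeled, the calculus has a principal symbol and indicial maps at the boundary. An operator is Fredholm exactly when its images under all these maps are invertible.

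Ammann, Lauter, and Nistor \cite{ALN} constructed an algebra $\Psi^\infty_\VV(M_0)$, with its principal symbol, for every Lie manifold. (Their assumption on the injectivity radius was removed by Bui \cite{Bui}.) Their main theorem states that
\[
 \Psi^m_\VV(M_0)=\pi_M(\Psi^m(\GR)),
\]
where $\GR$ is any $d$-connected Lie groupoid integrating $\VV$ and $\pi_M$ is the vector representation. The theorem gives no information on the kernel of $\pi_M$. It therefore does not provide indicial maps, whose existence is left open in \cite[Section 5.2]{ALN}. The injectivity of $\pi_M$ has since been used as a hypothesis, for instance in \cite{CN}.

Fredholm conditions have been obtained under additional assumptions on $\GR$, see \cite{AZ,CNQ,Come,LN} and the survey \cite{BCNQ}. The result closest to ours is due to Carvalho, Nistor, and Qiao \cite{CNQ}. They assume that $\GR$ is Hausdorff, that it is the pair groupoid over $M_0$, that the boundary has a stratification whose strata are fibered by the orbits, and that the isotropy groups are amenable.

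Here we extend the main theorem of \cite{ALN} to a Fredholm theory that needs no such assumptions. If a sequence in $M_0$ tends to $x\in\pa M$, then $M_0$, viewed from the points of a subsequence, converges to a \emph{limit manifold} $Z$. We show that $Z=\GR_x/\Lambda$ for a discrete group $\Lambda$, and that there is an indicial map $P\mapsto P_Z$ defined on all of $\Psi^\infty_\VV(M_0)$ (Theorem \ref{thm.limit}). The group $\Lambda$ cannot be omitted, and $\pi_M$ may fail to be injective for every choice of $\GR$ (Example \ref{ex.kernel}).

Let $B^s_p=B^s_{p,p}$ denote the Besov spaces, so that $B^s_2$ is the Sobolev scale and $B^s_\infty$ is the H\"older scale. The criterion one hopes for is that, for all $m,s\in\RR$ and all $P\in\Psi^m_\VV(M_0)$,
\begin{equation}\tag{$\mathrm C_p$}
\begin{gathered}
 P:B^s_p(M_0)\to B^{s-m}_p(M_0)\text{ is Fredholm if, and only if,}\\
 P\text{ is elliptic and every }P_Z:B^s_p(Z)\to B^{s-m}_p(Z)\text{ is invertible.}
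\end{gathered}
\end{equation}
Our main result, Theorem \ref{thm.main}, gives in particular the following.
\begin{itemize}
\item $(\mathrm C_p)$ holds on all Lie manifolds of dimension $n$ if, and only if, $p\in\{1,\infty\}$ or $n\le2$.
\item $(\mathrm C_p)$ holds on all real-analytic Lie manifolds of dimension $n$ if, and only if, $p\in\{1,\infty\}$ or $n\le3$.
\item $(\mathrm C_p)$ holds for all $p$ and $n$ if the open faces are fibered by the orbits and $\VV$ degenerates only to finite order (Definition \ref{def.finite}).
\end{itemize}
In the last case we prove that the relevant isotropy groups are automatically solvable. We also obtain the criterion of \cite{CNQ} for Lie manifolds without the Hausdorff assumption, and with locally closed orbits in place of the stratification.

A parallel theory exists for band-dominated operators on metric spaces. There the criterion was proved under Yu's property A by \v Spakula and Willett \cite{SW}, Hagger and Seifert \cite{HS}, and, for $p=1,\infty$, Zhang \cite{Zhang}. Zhang also noticed that part of the theory does not need property A for these two exponents. For $1<p<\infty$ we adapt the arguments of \cite{LS,SW}, and the new step is the proof of property A for the Lie manifolds above. For $p=1,\infty$ we dispense with property A altogether. Our counterexamples are suggested by Roe's warped cones \cite{Roe} and the ghost projections of Dru\c tu and Nowak \cite{DN}.

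Section \ref{sec.Lie} fixes the notation and recalls the results of \cite{ALN}. Section \ref{sec.limit} constructs the limit manifolds and the indicial maps. In Section \ref{sec.Fred} we state the main theorem and prove its analytic part. Section \ref{sec.A} derives property A from the amenability of the isotropy groups, and Section \ref{sec.iso} proves that these groups are solvable. The counterexamples are in Section \ref{sec.counter}.

\section{Lie manifolds and their operators}\label{sec.Lie}

We collect here the known facts that we shall use, and we introduce two classes of Lie manifolds.

\subsection{Groupoids and orbits}
\emph{From now on, $(M,\VV)$ is a connected Lie manifold of dimension $n$.} Thus $M$ is a compact manifold with corners whose hyperfaces have defining functions $\rho_i$. Moreover, $\VV=\Gamma(A)$ is a Lie algebra of vector fields tangent to all faces, and the anchor $\varrho:A\to TM$ is an isomorphism over the interior $M_0$. We fix a metric $g$ on $A$ and an embedding of $M$ in a Euclidean space. The Euclidean distance is written $|x-x'|$.

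The manifold $(M_0,g)$ is complete, and $\nabla_XY\in\VV$ for $X,Y\in\VV$. The curvature, the functions in $\CI(M)$, and the vector fields in $\VV$ have bounded covariant derivatives of all orders \cite{ALN1}. The injectivity radius is positive \cite{Bui}, and we fix a smaller number $r_0\in(0,1)$.

Let $\GR$ be any $d$-connected Lie groupoid integrating $A$. One exists by \cite{CF,Debord}. It need not be Hausdorff, but its fibers $\GR_x=d^{-1}(x)$ are. We write $r$ for the range map and $1_x$ for the unit at $x$. The isotropy group $\GR^x_x$ has Lie algebra $\ker\varrho_x$. The metric $g$ induces complete, right invariant metrics on the fibers $\GR_x$, with exponential map $\Exp:A\to\GR$.

A \emph{word} $w$ is a finite sequence of elements of $\VV$. It acts on $M$ by the composition of their time-one flows. It acts in the same way on $\GR$, through the right invariant lifts of the vector fields. We have $w(gh)=w(g)h$ and $r(w(g))=w(r(g))$. Words act transitively on each $\GR_x$.

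The \emph{orbit} $r(\GR_x)$ of $x$ is an immersed submanifold of the open face containing $x$, with tangent space $\varrho(A_x)$ at $x$. It is the base of the principal $\GR^x_x$-bundle $\GR_x$, and we give it the quotient metric. Let $\dist$ be the resulting distance, with $\dist(x,x')=\infty$ for points in different orbits. Let $B(x,R)$ be the closed balls for $\dist$. On the orbit $M_0$ this is the Riemannian distance. By the Hopf--Rinow theorem,
\begin{equation}\label{eq.ball}
 B(x,R)=\{r(\Exp v):v\in A_x,\ |v|\le R\}.
\end{equation}
In particular, $\{\dist\le R\}$ is a compact subset of $M\times M$.

\subsection{Structures of finite type}
For $x\in M$, let $\delta(x)$ be the minimum of $1/2$ and of the nonzero values among the $\rho_i(x)$.

\begin{definition}\label{def.finite}
The Lie manifold $(M,\VV)$ is \emph{polynomial} if there is an $N$ such that the Euclidean length of $\varrho(v)$ is at least $\delta(y)^N|v|$ for all $y\in M_0$ and $v\in A_y$. It is a \emph{boundary fibration of finite type} if:
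\begin{enumerate}
\item[(F1)] on each open face, including $M_0$, the orbits are the fibers of a submersion;
\item[(F2)] there is an $N\ge1$ such that $\dist(x,x')\le\delta(x)^{-N}|x-x'|$ whenever $x$ and $x'$ lie in the same orbit and $|x-x'|\le\delta(x)^N$.
\end{enumerate}
\end{definition}

Constants can be absorbed into $N$, so these conditions do not depend on our choices.

\begin{examples}\label{ex.finite}
(a) If $M$ is real-analytic and $A$ has local frames consisting of real-analytic vector fields, we call $(M,\VV)$ \emph{real-analytic}. It is then polynomial, by the \L ojasiewicz inequality for $\det\varrho$.

(b) A polynomial structure satisfies (F2) on $M_0$, as one sees by joining $x$ to $x'$ by a coordinate segment. If, moreover, $\pa M$ is smooth and its orbits are the fibers of a fibration, then (F2) holds on $\pa M$ by compactness. This covers the $b$-, $0$-, scattering, edge, and fibered cusp structures.

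(c) With corners, the following is sufficient. Each closed face $F$ is a fiber bundle, and the orbits in its interior are the interiors of fibers. Each vertical vector field on $F$ extends to an element of $\VV$ after multiplication by a monomial in those $\rho_i$ that do not vanish identically on $F$.
\end{examples}

\subsection{Pseudodifferential operators}
Let $\chi\in\CI(A)$ equal $1$ near the zero section and have support in $\{|v|<r_0\}$. For $a\in S^m_{1,0}(A^*)$, let $\kappa$ be the product of $\chi$ with the fiberwise inverse Fourier transform of $a$. It is a family of distributions $\kappa(x)$ on $A_x$ that depends smoothly on $x\in M$. The quantization of \cite{ALN} is
\begin{equation}\label{eq.quant}
 a_\chi(D)u(y)=\big\langle\kappa(y),\ v\mapsto J(y,v)\,u(\exp_y(-v))\big\rangle,
\end{equation}
where $J$ is the Jacobian of $v\mapsto\exp_y(-v)$. The space $\Psi^m_\VV(M_0)$, denoted $\Psi^m_{1,0,\VV}(M_0)$ in \cite{ALN}, is spanned by these operators and by the operators $u\mapsto b_\chi(D)(u\circ w)$, where $b\in S^{-\infty}(A^*)$ and $w$ is a word.

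\begin{theorem}[Ammann--Lauter--Nistor \cite{ALN}]\label{thm.ALN}
We have $\Psi^m_\VV(M_0)=\pi_M(\Psi^m(\GR))$. Consequently, $\Psi^\infty_\VV(M_0)$ is a filtered algebra closed under adjoints.
\end{theorem}

The proof in \cite{ALN} writes every $\tilde P=(\tilde P_x)\in\Psi^m(\GR)$ as a sum of operators given on each $\GR_x$ by the same formulas as the two kinds of generators above.

We call $P\in\Psi^m_\VV(M_0)$ \emph{elliptic} if its principal symbol $a$ satisfies $|a(\xi)|\ge c|\xi|^m$ for some $c>0$ and all large $\xi\in A^*$. The usual asymptotic summation of symbols then gives $Q\in\Psi^{-m}_\VV(M_0)$ such that
\begin{equation}\label{eq.param}
 S:=1-QP\quad\text{and}\quad S':=1-PQ
\end{equation}
belong to $\Psi^{-j}_\VV(M_0)$ for all $j$. Note that $PS=S'P$.

\subsection{Function spaces}\label{ssec.spaces}
Let $Y$ be a manifold of bounded geometry, $s\in\RR$, and $1\le p\le\infty$. The norm of $B^s_p(Y)$ is the $\ell^p$-norm of the local $B^s_{p,p}$-norms, taken with a uniform partition of unity in normal coordinates. Thus $B^s_2=H^s$, and $B^{k+\alpha}_\infty=C^{k,\alpha}$ for $0<\alpha<1$. We write $\CI_b$ for the space of functions with bounded covariant derivatives of all orders.

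An operator has \emph{finite propagation} if it enlarges supports by at most a fixed distance. We call a pseudodifferential operator of finite propagation \emph{uniform} if its symbols in normal coordinates, and its kernel away from the diagonal, satisfy uniform estimates. The operators in $\Psi^m_\VV(M_0)$ are uniform, by \eqref{eq.quant}. We use the following standard facts \cite{Shubin,Triebel}.
\begin{enumerate}[(a)]
\item A uniform operator $P$ of order $m$ is bounded from $B^s_p$ to $B^{s-m}_p$. If $m=-\infty$, it maps $L^p$ and every $B^s_p$ boundedly into every $W^{j,p}$ and every $B^t_p$.
\item For $p<\infty$, the dual of $B^s_p$ is $B^{-s}_{p'}$.
\item For $y\in Y$ and $R\ge1$, smoothing a function of the distance to $y$ gives $\zeta_{y,R}:Y\to[0,1]$, equal to $1$ on $B(y,R)$ and supported in $B(y,3R)$, with $|\nabla^j\zeta_{y,R}|\le C_j/R$ for $j\ge1$. The norm of $[P,\zeta_{y,R}]:B^s_p\to B^{s-m}_p$ is $O(1/R)$, uniformly in $y$.
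\item The norm of $B^s_\infty$ is equivalent to $\sup_y\|\zeta_{y,1}u\|_{B^s_\infty}$.
\end{enumerate}

\section{Limit manifolds and indicial maps}\label{sec.limit}

\subsection{Limit manifolds}
The indicial operators will act on the following spaces.

\begin{definition}
A \emph{limit} of $M_0$ at $x\in\pa M$ consists of a sequence $y_k\to x$ in $M_0$, a complete connected Riemannian manifold $(Z,g_Z)$ with a base point $o$, and open embeddings $\phi_k:U_k\to M_0$ with $\phi_k(o)=y_k$, where the open sets $U_k$ exhaust $Z$. We require that
\[
 \phi_k^*g\to g_Z,\qquad \phi_k\to r_Z,\qquad \phi_k^*X\to X_Z\quad(X\in\VV)
\]
locally in $\CI$, for some map $r_Z:Z\to M$ and some vector fields $X_Z$.
\end{definition}

Every sequence that leaves all compact subsets of $M_0$ has a subsequence that defines a limit. Indeed, the Cheeger--Gromov compactness theorem for pointed manifolds of bounded geometry \cite{Hamilton} provides $Z$ and the $\phi_k$. One then applies the Arzel\`a--Ascoli theorem to the coordinate functions of $M$ and to finitely many generators of $\VV$.

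The manifold $Z$ has bounded geometry and injectivity radius at least $r_0$. For each $R$ we have $B(y_k,R)\subset\phi_k(B(o,R+1))$ when $k$ is large. Since $g_Z(X_Z,Y_Z)=g(X,Y)\circ r_Z$, the map $X\mapsto X_Z$ gives an isometry $r_Z^*A\simeq TZ$. The fields $X_Z$ are bounded, hence complete. Thus words act on $Z$, and $\phi_k^{-1}w\phi_k\to w$ locally in $\CI$.

\subsection{Indicial maps}
We now relate these limits to Theorem \ref{thm.ALN}.

\begin{theorem}\label{thm.limit}
Consider a limit $Z$ of $M_0$ at $x$.
\begin{enumerate}[(i)]
\item There is a Riemannian covering $q:\GR_x\to Z$ that commutes with words, with $q(1_x)=o$ and $r_Z\circ q=r$. It identifies $Z$ with $\GR_x/\Lambda$, where $\Lambda=q^{-1}(o)$ is a discrete subgroup of $\GR^x_x$.
\item There is an algebra morphism $P\mapsto P_Z$ from $\Psi^\infty_\VV(M_0)$ to the uniform operators on $Z$ that preserves orders and adjoints. For $u_k\in\CI(M_0)$ we have, locally in $\CI$,
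\begin{equation}\label{eq.conv}
 \phi_k^*u_k\to u\quad\Longrightarrow\quad\phi_k^*(Pu_k)\to P_Zu.
\end{equation}
If $P=\pi_M(\tilde P)$, then $(P_Zu)\circ q=\tilde P_x(u\circ q)$.
\item If $\GR$ is Hausdorff and is the pair groupoid over $M_0$, then $Z=\GR_x$ and $P_Z=\tilde P_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g=w(1_x)\in\GR_x$, and let $g_k\in\GR_{y_k}$ be any sequence converging to $g$. One such sequence is $w(1_{y_k})$. In a chart around $g$ we see that the distance in $\GR_{y_k}$ between $g_k$ and $w(1_{y_k})$ tends to $0$. Hence $\dist(r(g_k),w(y_k))\to0$, and
\begin{equation}\label{eq.q}
 q(g):=\lim\phi_k^{-1}(r(g_k))=w(o)
\end{equation}
depends neither on $w$ nor on $(g_k)$. The map $q$ commutes with words and satisfies $r_Z\circ q=r$. It is therefore smooth and carries the lift of $X\in\VV$ to $X_Z$. So it is a local isometry, and a covering because $\GR_x$ is complete.

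If $q(g')=q(g)$, then $r(g')=r(g)$, so $g'=gh$ with $h\in\GR^x_x$. For any $h\in\GR^x_x$ we have $q(gh)=q(w(h))=w(q(h))$, which equals $q(g)$ if, and only if, $h\in\Lambda$. Thus the fibers of $q$ are the sets $g\Lambda$, and $\Lambda$ is a subgroup. This proves (i).

For a generator $P$, define $P_Z$ by the same formula on $Z$, using the isometry $r_Z^*A\simeq TZ$ and the action of words. It is uniform. To check \eqref{eq.conv}, write \eqref{eq.quant} in a local orthonormal frame of $A$. Then $\kappa$ is a smooth map from an open subset of $M$ to the compactly supported distributions on $\RR^n$, and $\kappa\circ\phi_k\to\kappa\circ r_Z$ smoothly. The pulled back frames, exponential maps, Jacobians, and flows converge in $\CI$ as well. This gives \eqref{eq.conv} for generators, and hence for their sums.

Now \eqref{eq.conv} shows that $P_Z$ depends only on $P$, and that $(PP')_Z=P_ZP'_Z$. Applied to compactly supported functions, it also gives $(P^*)_Z=(P_Z)^*$. The last assertion of (ii) holds for generators by (i), and hence in general.

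For (iii), let $g\in\Lambda$. Then $\dist(r(g_k),y_k)\to0$ in \eqref{eq.q}. Since $r:\GR_{y_k}\to M_0$ is now an isometry, $g_k=\Exp v_k$ with $|v_k|\to0$. So $g_k\to1_x$, and $g=1_x$ because $\GR$ is Hausdorff.
\end{proof}

Let $h\in\GR^x_x$. Moving the base point of $Z$ to $q(h)$ gives another limit at $x$, with covering map $g\mapsto q(gh)$ and group $h\Lambda h^{-1}$. The intersection $\Lambda_x$ of the groups $\Lambda$ of all limits at $x$ is therefore a discrete normal subgroup of $\GR^x_x$.

\begin{definition}
The Lie group $H_x:=\GR^x_x/\Lambda_x$ is the \emph{reduced isotropy group} at $x\in\pa M$.
\end{definition}

Limits of subgroups are used in a similar way for non-Hausdorff groupoids in \cite{KS,Timmermann}. The next example adapts a device known from \cite{KS}.

\begin{example}\label{ex.kernel}
Let $M=[0,1]\times(\RR/\ZZ)^3$, with coordinates $(t,\eta,\theta_1,\theta_2)$, and let $\rho=t(1-t)$. Choose smooth functions $f_1,f_2\ge0$ of $\eta$ that are positive exactly on $(0,\frac12)$ and on $(-\frac12,0)$, respectively. The vector fields
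\[
 \rho^2\pa_t,\qquad\rho^2\pa_\eta,\qquad X_i=\pa_{\theta_i}+\rho f_i(\eta)\pa_\eta\quad(i=1,2)
\]
generate a boundary fibration of finite type. Let $\psi_i$ be the time-one flow of $X_i$. It moves only the points where $f_i>0$, so $(1-\psi_1^*)(1-\psi_2^*)=0$ on functions on $M_0$.

Let $x=(0,0,0,0)$ and $h_i=\psi_i(1_x)$. Take $y_k\to x$ with $0<\rho\le f_i$ at $y_k$. Then $\psi_i$ changes the coordinate $\eta$ of $y_k$ by $(1+o(1))(\rho f_i)(y_k)$. A path of length $\ell\le1$ starting at $y_k$ changes it by $O(\ell\,(\rho f_i)(y_k))$. Hence $\dist(y_k,\psi_i(y_k))\not\to0$, and so $h_i\ne1_x$.

On $\GR_x$, the value of $(1-\psi_1^*)(1-\psi_2^*)u$ at $1_x$ is $u(1_x)-u(h_1)-u(h_2)+u(h_2h_1)$. It is nonzero for a narrow bump function $u$ at $1_x$. Composing on the left with a regularizing approximation of the identity gives $\tilde P\in\Psi^{-\infty}(\GR)$ with $\pi_M(\tilde P)=0$ and $\tilde P_x\ne0$.

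Thus, for every $\GR$, the map $\pi_M$ is not injective, and $\tilde P\mapsto\tilde P_x$ does not descend to $\Psi^\infty_\VV(M_0)$. In particular, no $\GR$ satisfies the assumptions of Theorem \ref{thm.limit}(iii).
\end{example}

\section{The Fredholm criterion}\label{sec.Fred}

We can now state the main theorem. The criterion $(\mathrm C_p)$ is the one in the Introduction, where $Z$ runs through all limits of $M_0$.

\begin{theorem}\label{thm.main}\
\begin{enumerate}[(i)]
\item Every Lie manifold satisfies $(\mathrm C_1)$ and $(\mathrm C_\infty)$.
\item Let $1<p<\infty$. The ``only if'' part of $(\mathrm C_p)$ always holds. The ``if'' part holds provided that every orbit is locally closed or one-dimensional and that every group $H_x$ is amenable.
\item The assumptions of (ii) hold, and all $H_x$ are solvable, in each of the following cases:
\begin{enumerate}[(a)]
\item $(M,\VV)$ is a boundary fibration of finite type;
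\item $n\le2$;
\item $n=3$ and $(M,\VV)$ is polynomial.
\end{enumerate}
\item Let $1<p<\infty$. In every dimension $n\ge3$, $(\mathrm C_p)$ fails on a Lie manifold whose boundary is a single orbit. In every dimension $n\ge4$, it fails on a real-analytic Lie manifold.
\end{enumerate}
\end{theorem}

In this section we prove (i) and reduce (ii) to property A.

\subsection{Lower bounds}
Recall that $P$ is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Equivalently, every bounded sequence $u_k$ with $Pu_k\to0$ has a convergent subsequence. In this subsection $1\le p\le\infty$, and $\|\cdot\|_s$ is the norm of $B^s_p$.

\begin{lemma}\label{lem.ell}
If $P\in\Psi^m_\VV(M_0)$ is upper semi-Fredholm on $B^s_p$, then it is elliptic.
\end{lemma}

\begin{proof}
Otherwise there are $\xi_k\in T^*_{y_k}M_0$ with $|\xi_k|\to\infty$ at which the principal symbol is $o(|\xi_k|^m)$. Fix $0\ne\beta\in\CI_c(\RR^n)$. In normal coordinates at $y_k$, let
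$u_k(v)=e^{i\xi_k\cdot v}\beta(|\xi_k|^{1/2}v)$.
Then $\|u_k\|_s$ is comparable to $|\xi_k|^{s-n/2p}$. The uniform symbol estimates give
\[
 Pu_k(v)=|\xi_k|^me^{i\xi_k\cdot v}\beta_k(|\xi_k|^{1/2}v)+O(|\xi_k|^{-\infty}),
\]
with $\beta_k\to0$ in the Schwartz space. Hence $\|Pu_k\|_{s-m}=o(\|u_k\|_s)$. The unit vectors $u_k/\|u_k\|_s$ tend to $0$ as distributions, so they have no convergent subsequence.
\end{proof}

Let $P$ be elliptic, with $Q,S,S'$ as in \eqref{eq.param}. We set
\[
 T=(1-S,PS):L^p\to L^p\oplus_pL^p,
\]
and we define $T_Z$ in the same way. An operator on $M_0$ is \emph{bounded below at infinity} if it is bounded below on the elements supported outside some compact set.

\begin{lemma}\label{lem.T}
For an elliptic $P$, the following are equivalent:
\begin{enumerate}[(a)]
\item $P$ is upper semi-Fredholm on $B^s_p$;
\item $P$ is bounded below at infinity on $B^s_p$;
\item $T$ is bounded below at infinity on $L^p$.
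\end{enumerate}
Moreover, $P_Z$ is bounded below on $B^s_p(Z)$ if, and only if, $T_Z$ is bounded below on $L^p(Z)$.
\end{lemma}

\begin{proof}
We have $1=(1+S)QP+S^2$ and $TS=(SQP,S'^2P)$. Therefore
\begin{equation}\label{eq.est1}
 \|u\|_s\le C\big(\|Pu\|_{s-m}+\|Su\|_{L^p}\big),\qquad\|TSu\|_{L^p}\le C\|Pu\|_{s-m}.
\end{equation}
We also have $1=(1+S+S^2)(1-S)+S^3$ and $PS^2=S'PS$. Therefore
\begin{equation}\label{eq.est2}
 \|v\|_{L^p}\le C\big(\|Tv\|_{L^p}+\|S^2v\|_s\big),\qquad\|PS^2v\|_{s-m}\le C\|Tv\|_{L^p}.
\end{equation}
The same inequalities hold on $Z$, where they prove the last assertion. Since $S$ has finite propagation, \eqref{eq.est2} also shows that (b) implies (c).

A sequence of unit vectors whose supports leave every compact set has no convergent subsequence, so (a) implies (b). Finally, (c) gives a compact set $K$ with $\|v\|_{L^p}\le C(\|Tv\|_{L^p}+\|1_Kv\|_{L^p})$ for all $v$. By \eqref{eq.est1}, $\|u\|_s\le C(\|Pu\|_{s-m}+\|1_KSu\|_{L^p})$. As $1_KS$ is compact, (a) follows.
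\end{proof}

\subsection{H\"older spaces}
Let $E=B^s_\infty(M_0)$ and $F=B^{s-m}_\infty(M_0)$, and fix an integer $j>|s-m|$.

\begin{lemma}\label{lem.transplant}
Let $P:E\to F$ be bounded below at infinity. There is a $C_0$ such that, for every limit $Z$ and every $u\in\CI_b(Z)$, the functions $u_k=\phi_{k*}(\zeta_{o,R}u)$ satisfy
\[
 \limsup_k\|u_k\|_E\le C_0\|P_Zu\|_{C^j}+O(1/R).
\]
The implied constant may depend on $u$.
\end{lemma}

\begin{proof}
For large $k$ we have $\|u_k\|_E\le C\|Pu_k\|_{C^j}$. The function $Pu_k$ is supported in a ball of fixed radius about $y_k$. By \eqref{eq.conv}, $\phi_k^*Pu_k\to\zeta_{o,R}P_Zu+[P_Z,\zeta_{o,R}]u$, and the last term is $O(1/R)$ in $C^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
By duality, $(\mathrm C_1)$ for $P$ follows from $(\mathrm C_\infty)$ for $P^*$. So let $p=\infty$.

Suppose first that $P:E\to F$ is Fredholm. It is elliptic and bounded below at infinity, by Lemmas \ref{lem.ell} and \ref{lem.T}. If $u\in B^s_\infty(Z)$ and $P_Zu=0$, then $u=S_Zu\in\CI_b(Z)$. Fix $z\in Z$, and let $u_k$ be as in Lemma \ref{lem.transplant}. For large $R$,
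\[
 |u(z)|=\lim|Su_k(\phi_k(z))|\le C\limsup\|u_k\|_E=O(1/R).
\]
Thus $P_Z$ is injective.

Since $1-P_ZQ_Z$ takes values in $\CI_b(Z)$, surjectivity will follow once every $h\in\CI_b(Z)$ is in the range of $P_Z$. After passing to a subsequence of the $\phi_k$, the functions $h_k=\phi_{k*}(\zeta_{o,k}h)$ have disjoint supports and are bounded in $C^j$. Their finite sums with coefficients of modulus one are then bounded in $F$. Hence $\sum|\ell(h_k)|<\infty$ for every $\ell\in F^*$, and the class of $h_k$ in the finite-dimensional space $F/PE$ tends to $0$.

We can therefore write $h_k=Pu_k+o(1)$ with $u_k$ bounded in $E$. A subsequence of $\phi_k^*Su_k$ converges locally in $\CI$ to some $v\in\CI_b(Z)$. From $PSu_k=S'h_k+o(1)$ we get $P_Zv=S'_Zh$. Hence $P_Z(Q_Zh+v)=h$.

Suppose now that $P$ is elliptic and that all $P_Z$ are invertible. The idea is to build an approximate left inverse of finite propagation. Since the norm of $F$ is a supremum of local norms, local solvability will show that it is also an approximate right inverse.

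\emph{Step 1: $P$ is bounded below at infinity.} This is a standard compactness argument, compare \cite{BGIM}. Otherwise there are unit vectors $u_k\in E$, with supports leaving every compact set, such that $Pu_k\to0$. By \eqref{eq.est1}, there are points $y_k$ tending to infinity with $|Su_k(y_k)|\ge c>0$. Pass to a limit along a subsequence of $(y_k)$ for which $\phi_k^*Su_k$ converges to some $v\in\CI_b(Z)$. Then $v(o)\ne0$ and $P_Zv=\lim\phi_k^*S'Pu_k=0$, a contradiction. In particular, $P$ is upper semi-Fredholm.

\emph{Step 2: a left inverse.} Fix $0<\eps<1$. The constants $C$ below do not depend on $\eps$. By Step 1 and the commutator estimate, there are an $R$ and a compact set $K\subset M_0$ such that, for $y\notin K$ and $u\in E$,
\[
 |Su(y)|=|S(\zeta_{y,R}u)(y)|\le C\|P\zeta_{y,R}u\|_F\le C\|\zeta_{y,R}Pu\|_F+\eps\|u\|_E.
\]
Apply the Hahn--Banach theorem to the subspace $\{(\zeta_{y,R}Pu,u)\}$ of $F\oplus E$. It gives $\ell_y\in F^*$ with $\|\ell_y\|\le C$ and
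\[
 |Su(y)-\ell_y(\zeta_{y,R}Pu)|\le\eps\|u\|_E.
\]
Partition $M_0\smallsetminus K$ into countably many Borel sets $D_i$ of diameter at most $\eps$, choose $z_i\in D_i$, and set
\[
 Gf=\sum_i\ell_{z_i}(\zeta_{z_i,R}f)\,1_{D_i}.
\]
Then $G:F\to L^\infty$ is bounded and has finite propagation. Since $Su$ is Lipschitz with constant $C\|u\|_E$, the operator $GP-(1-1_K)S:E\to L^\infty$ has norm at most $C\eps$. Consequently, $Q':=(1+S)Q+SG$ satisfies
\begin{equation}\label{eq.left}
 Q'P=1+W-S1_KS,\qquad\|W\|_{E\to E}\le C\eps.
\end{equation}

\emph{Step 3: it is a right inverse.} The operator $D=PQ'-1=-S'+PSQ+PSG$ has finite propagation and maps $F$ boundedly into $\CI_b$. By \eqref{eq.left},
\begin{equation}\label{eq.DP}
 \zeta_{y,1}DP=\zeta_{y,1}PW\quad\text{for $y$ outside a compact set.}
\end{equation}
We claim that $\limsup_{y\to\infty}\|\zeta_{y,1}D\|_{F\to F}\le C\eps$. Let $y_k$ tend to infinity and $\|f_k\|_F\le1$. It suffices to bound $\zeta_{y_k,1}Df_k$ along a subsequence. So we may assume that $(y_k)$ defines a limit and that $\phi_k^*S'f_k\to h\in\CI_b(Z)$, where $\|h\|_{C^j}\le C$.

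Let $u=P_Z^{-1}h$. Then $u=Q_Zh+S_Zu\in\CI_b(Z)$. For $R'$ large, Lemma \ref{lem.transplant} shows that $u_k=\phi_{k*}(\zeta_{o,R'}u)$ satisfies $\limsup\|u_k\|_E\le C$. Moreover, $S'f_k-Pu_k\to0$ in $\CI$ on $B(y_k,R'/2)$. Take $R'$ large also compared with the propagation of $D$. Since $f_k=PQf_k+S'f_k$, we obtain
\[
 \zeta_{y_k,1}Df_k=\zeta_{y_k,1}DP(Qf_k+u_k)+o(1).
\]
The claim now follows from \eqref{eq.left} and \eqref{eq.DP}.

Choose $\eps$ small. By the claim and Subsection \ref{ssec.spaces}(d), $\|(1-\zeta)D\|<1$ for a cutoff function $\zeta=\zeta_{y,R''}$ with $R''$ large. The operator $\zeta D$ is compact. Hence $PQ'=1+D$ is Fredholm, and the range of $P$ has finite codimension.
\end{proof}

\subsection{The exponents $1<p<\infty$}
We use property A in the following form, compare \cite{Roe}. The norm of a measure is its total variation.

\begin{definition}
An open set $U\subset M$ is \emph{$(\eps,R)$-good} if there are a number $L$ and probability measures $\xi_y$ on $B(y,L)$, $y\in U\cap M_0$, such that $\|\xi_y-\xi_{y'}\|\le\eps$ whenever $\dist(y,y')\le R$. The manifold $M_0$ has \emph{property A} if $M$ is $(\eps,R)$-good for all $\eps,R>0$.
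\end{definition}

The proof of the next proposition follows Lindner and Seidel \cite{LS} and \v Spakula and Willett \cite{SW}.

\begin{proposition}\label{prop.p}
Let $1<p<\infty$. The ``only if'' part of $(\mathrm C_p)$ always holds, and the ``if'' part holds when $M_0$ has property A.
\end{proposition}

\begin{proof}
If $P$ is Fredholm, it is elliptic and $T$ is bounded below at infinity. By \eqref{eq.conv}, $T_Z$ is bounded below on $\CI_c(Z)$, and hence on $L^p(Z)$. So $P_Z$ is bounded below. The same applies to $P^*$ with the exponent $p'$, and therefore $P_Z$ is invertible.

For the converse, by Lemma \ref{lem.T} and duality, it suffices to show that $T$ is bounded below at infinity if every $T_Z$ is bounded below.

Let $R$ bound the propagation of $T$. Partition $M_0$ into Borel sets $D_i$ of diameter at most $1$. Take measures $\xi_y$ for the pair $(\eps,R+2)$, and make them constant on each $D_i$ by evaluating at one of its points. The functions $\varphi_i(y)=\xi_y(D_i)^{1/p}$ have supports of uniformly bounded diameter. They satisfy $\sum\varphi_i^p=1$, and $\sum|\varphi_i(y)-\varphi_i(y')|^p\le\eps$ for $\dist(y,y')\le R$. The kernels of $S$ and $PS$ are bounded, so Minkowski's inequality and Schur's test give $\sum\|[T,\varphi_i]v\|^p\le C\eps\|v\|^p$. Hence
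\[
 \Big(\sum\|T\varphi_iv\|^p\Big)^{1/p}\le\|Tv\|+(C\eps)^{1/p}\|v\|,\qquad\sum\|\varphi_iv\|^p=\|v\|^p.
\]
Write $\omega(v)=\|Tv\|/\|v\|$. We conclude that for each $i\ge1$ there is an $L_i$ with the following property. Every $v\ne0$ admits a $v'\ne0$ with $\omega(v')\le\omega(v)+2^{-i}$, whose support lies in that of $v$ and has diameter at most $L_i$.

Suppose that $T$ is not bounded below at infinity. Choose $v_k$ with $\omega(v_k)\le2^{-k}$ and with supports leaving every compact set. Apply the above successively with $i=k,k-1,\dots,1$. This gives functions $v_{k,i}$ with nested supports of diameter at most $L_i$, and with $\omega(v_{k,i})\le2^{1-i}$. Pick $y_k$ in the support of $v_{k,1}$, so that $v_{k,i}$ is supported in $B(y_k,L_i)$, and pass to a limit $Z$.

By \eqref{eq.conv} and the Arzel\`a--Ascoli theorem, the pulled back kernels of $S$ and $PS$ converge locally uniformly to those of $S_Z$ and $P_ZS_Z$. For each fixed $i$, therefore,
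\[
 \|T_Z\phi_k^*v_{k,i}\|\le(2^{1-i}+o(1))\|\phi_k^*v_{k,i}\|.
\]
So $T_Z$ is not bounded below.
\end{proof}

\section{Property A}\label{sec.A}

Theorem \ref{thm.main}(ii) follows from Proposition \ref{prop.p} and the next result.

\begin{theorem}\label{thm.A}
If every orbit is locally closed or one-dimensional and every $H_x$ is amenable, then $M_0$ has property A.
\end{theorem}

The two assumptions enter through separate lemmas.

\begin{lemma}\label{lem.point}
Let $x\in M_0$, or let $x\in\pa M$ with $H_x$ amenable. Then $x$ has an $(\eps,R)$-good neighborhood for all $\eps,R>0$.
\end{lemma}

\begin{proof}
For $x\in M_0$, take all $\xi_y$ equal to the point mass at $x$. Let $x\in\pa M$ and $Y=\GR_x/\Lambda_x$. The group $H_x\subset Y$ acts isometrically on $Y$ from the right, and $Y$ covers every limit manifold at $x$. For a point $z$ of $M_0$, of $Y$, or of a limit manifold, let $\nu_z$ be the normalized volume measure of $B(z,r_0/2)$. The coverings $Y\to Z$ carry these measures to one another.

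Let $K$ be the compact set of elements of $H_x$ within distance $R$ of $1_x$ in $Y$. By Reiter's condition, $H_x$ carries a compactly supported probability measure $\mu$ with $\|\mu h'-\mu\|\le\eps/4$ for all $h'\in K$. The map $h\mapsto\nu_h$ is norm continuous, and $\nu_{hh'}=\nu_hh'$. Approximating $\int\nu_h\,d\mu(h)$ within $\eps/8$, we obtain a finite convex combination $\nu=\sum t_i\nu_{h_i}$ with $\|\nu h'-\nu\|\le\eps/2$ for $h'\in K$. Choose words with $w_i(1_x)=h_i$ in $Y$, and put
\[
 \xi_y=\sum t_i\nu_{w_i(y)}.
\]
The same formula defines $\xi$ on $Y$ and on the limit manifolds. On $Y$ it gives $\xi_{h'}=\nu h'$ for $h'\in H_x$.

Suppose that these measures work on no neighborhood of $x$. Then there are $y_k,y'_k\to x$ with $\dist(y_k,y'_k)\le R$ and $\|\xi_{y_k}-\xi_{y'_k}\|>\eps$. We may assume that $(y_k)$ defines a limit $Z$ and that $\phi_k^{-1}(y'_k)\to z$. Then $\|\xi_o-\xi_z\|\ge\eps$. But $r_Z(z)=x$ and $z\in B(o,R)$, so $z$ is the image of some $h'\in K$. Push-forward does not increase the norm, whence $\|\xi_o-\xi_z\|\le\|\nu-\nu h'\|\le\eps/2$. This is a contradiction.
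\end{proof}

For $0<\tau<1$, let $D_1,\dots,D_J$ be the cubes that meet $M$ in the standard grid of half-open Euclidean cubes of side $\tau$.

\begin{lemma}\label{lem.cut}
Assume that every orbit is locally closed or one-dimensional. Let $\mu$ be a Borel probability measure on $M$, and let $\eps,R>0$. There is an $L$ such that, for every $\tau$, there are compact sets $C_1,\dots,C_J\subset M$ with:
\begin{enumerate}[(a)]
\item $\mu(\bigcup C_j)>1-\eps$;
\item $\dist(x,x')>R$ for $x\in C_j$, $x'\in C_{j'}$, $j\ne j'$;
\item $B(x,L)$ meets $D_j$ for every $x\in C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By inner regularity, it suffices to find $\mu$-measurable sets. Let $M''$ be the Borel set where $\varrho$ has rank one, and let $M'$ be its complement. Both are unions of orbits, so we may treat them separately, losing less than $\eps/2$ of the measure in each.

The orbits in $M'$ are open and dense in their closures, so distinct orbits have distinct closures. They are therefore separated by the saturations of a countable base of $M$, which are open sets. Hence they are the fibers of a Borel map $M'\to\{0,1\}^{\mathbb N}$. By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, this map has a universally measurable section over its image. So there is a $\mu$-measurable map $\sigma:M'\to M'$, constant on orbits, with $\dist(x,\sigma(x))<\infty$. For $L$ large, the sets
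\[
 \{x\in M':\sigma(x)\in D_j,\ \dist(x,\sigma(x))\le L\}
\]
have the required properties.

On $M''$ we use the random partitions of Calinescu, Karloff, and Rabani \cite{CKR}. For $x\in M''$, the set $B(x,\ell)$ is a connected curve of Euclidean length $O(\ell)$. The Euclidean diameter $c(x)$ of $B(x,1)$ is positive. So the number $n_\tau(x,\ell)$ of cubes meeting $B(x,\ell)$ satisfies
\[
 c(x)/(C\tau)\le n_\tau(x,1)\le n_\tau(x,\ell)\le C\ell/\tau\qquad(\ell\ge1).
\]
Put $\ell_i=1+iR$. Choose $i\in\{0,\dots,I-1\}$ and an ordering of the cubes, uniformly and independently at random. Let $C_j$ consist of the $x\in M''$ such that $D_j$ is the first cube meeting $B(x,\ell_{i+1})$, and $D_j$ also meets $B(x,\ell_i)$. These sets are Borel by \eqref{eq.ball}, and (c) holds with $L=\ell_I$.

If $x\in C_j$, $x'\in C_{j'}$, and $\dist(x,x')\le R$, then $D_{j'}$ meets $B(x,\ell_{i+1})$, so it does not precede $D_j$. By symmetry $j=j'$, which proves (b). The probability that $x$ lies in no $C_j$ is
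\[
 \frac1I\sum_{i=0}^{I-1}\Big(1-\frac{n_\tau(x,\ell_i)}{n_\tau(x,\ell_{i+1})}\Big)
 \le\frac1I\log\frac{n_\tau(x,\ell_I)}{n_\tau(x,1)}
 \le\frac1I\log\frac{C^2(1+IR)}{c(x)}.
\]
The last bound does not depend on $\tau$ and tends to $0$ as $I\to\infty$. By dominated convergence, there is an $I$ for which the expected measure of $M''\smallsetminus\bigcup C_j$ is less than $\eps/2$ for every $\tau$. Some choice then gives (a).
\end{proof}

The second half of the following proof is a duality argument of the kind familiar from the metric sparsification property \cite{CTWY,Sako}.

\begin{proof}[Proof of Theorem \ref{thm.A}]
Fix $\eps$ and $R$. We first show that every probability measure $\mu$ on $M$ admits an $(\eps,R)$-good set $U$ with $\mu(U)>1-\eps$.

Let $L$ be as in Lemma \ref{lem.cut}. By Lemma \ref{lem.point} and the Lebesgue number lemma, for $\tau$ small each $D_j\cap M$ lies in an $(\eps,R+2L+2)$-good set $V_j$. The set $V'_j=\{x:\dist(x,V_j)<L+1\}$ is open by \eqref{eq.ball} and contains $C_j$. It is $(\eps,R)$-good, because we can assign to $y$ the measure of a point of $V_j$ within distance $L+1$. Since $\{\dist\le R\}$ is closed, the $C_j$ have open neighborhoods $U_j\subset V'_j$ that still satisfy (b). Then $U=\bigcup U_j$ is as required.

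Now consider the continuous functions $M\to[0,1]$ that vanish outside some $(\eps,R)$-good set, and let $\mathcal C$ be their convex hull. Suppose that $\mathcal C$ misses the open convex set $\{f:\min f>1-\eps\}$. The Hahn--Banach theorem then gives a probability measure $\mu$ with $\int f\,d\mu\le1-\eps$ for all $f\in\mathcal C$, contrary to what we have just proved.

Hence there are $(\eps,R)$-good sets $U^i$ and a finite convex combination with $\sum t_i1_{U^i}>1-\eps$ on $M$. Let $\xi^i_y$ be the measures of $U^i$, extended by the point mass at $y$ for $y\notin U^i$. Then $\xi_y=\sum t_i\xi^i_y$ satisfies $\|\xi_y-\xi_{y'}\|\le5\eps$ for $\dist(y,y')\le R$. Indeed, the indices $i$ for which $y$ or $y'$ lies outside $U^i$ have total weight less than $2\eps$.
\end{proof}

\section{The isotropy groups}\label{sec.iso}

In this section we prove Theorem \ref{thm.main}(iii). \emph{We fix $x\in\pa M$, and we let $\rho_1,\dots,\rho_l$ be the defining functions that vanish at $x$.}

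\subsection{The Lie algebras}
The first result uses Hermann's formal linearization argument \cite{Hermann}.

\begin{proposition}\label{prop.alg}
If $(M,\VV)$ is polynomial, then $\ker\varrho_x$ is solvable.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of real functions vanishing at $x$, and let $\VV_x=\{X\in\VV:\varrho(X(x))=0\}$. Fix $j>\max(N,1)$. The finite-dimensional Lie algebra $\VV_x/I^j\VV$ maps onto $\ker\varrho_x$. If the latter is not solvable, a Levi subalgebra $\mathfrak s$ of the former contains the class of some $X$ with $X(x)\ne0$ in $A_x$.

The algebra $\mathfrak s$ acts by derivations on $\mathfrak m=I/I^j$, and this representation is completely reducible. It preserves the ideal generated by $\rho_i$ and the hyperplane $\rho_i\mathfrak m$ in that ideal. An invariant complementary line is spanned by the class of another defining function $\rho'_i$. Being semisimple, $\mathfrak s$ annihilates this line.

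Choose functions $z_1,\dots,z_{n-l}$ whose classes span an invariant complement of $\mathfrak m^2+\sum\RR\rho'_i$ in $\mathfrak m$. Then $(\rho',z)$ are coordinates at $x$, and
\[
 X\rho'_i\in I^j,\qquad Xz_i\in\operatorname{span}(z_1,\dots,z_{n-l})+I^j.
\]
At the interior point $\rho'=(t,\dots,t)$, $z=0$, the Euclidean length of $X$ is thus $O(t^j)$. By assumption it is at least $ct^N$, a contradiction.
\end{proof}

\subsection{Boundary fibrations}
We now treat the whole group $H_x$, which may have infinitely many components.

\begin{theorem}\label{thm.solv}
If (F1) and (F2) hold in a neighborhood of $x$, then $H_x$ is solvable.
\end{theorem}

The idea is as follows. By (F1), isotropy elements are represented by local diffeomorphisms with triangular differentials. Their iterated commutators are tangent to the identity to high order. By (F2), such commutators hardly move the nearby points that are not too close to another face. The remaining points are reached through a chain of faces.

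We work in coordinates $(\rho_1,\dots,\rho_l,z)$ at $x$, and we measure Euclidean distances in these coordinates. For a sequence $x_k\to x$ in $M$, let $\cL(x_k)\subset\GR^x_x$ be the subgroup of all limits of sequences $h_k\in\GR^{x_k}_{x_k}$. We have
\begin{equation}\label{eq.L}
 g_k\in\GR_{x_k},\quad g_k\to h,\quad\dist(r(g_k),x_k)\to0\quad\Longrightarrow\quad h\in\cL(x_k).
\end{equation}
Indeed, by \eqref{eq.ball} there are $v_k$ with $|v_k|\to0$ and $\Exp(v_k)g_k\in\GR^{x_k}_{x_k}$. We write $G^{(D)}$ for the $D$-th derived subgroup of a group $G$.

\begin{lemma}\label{lem.step}
Under the assumptions of Theorem \ref{thm.solv}, for every $b>0$ there is a $D$ with the following property. Let $x_k,x'_k\to x$ and $t_k=|x_k-x'_k|>0$. If
\[
 t_k\le\delta(x_k)^{4N}\quad\text{and}\quad\delta(x'_k)\ge t_k^b,
\]
then $\cL(x_k)^{(D)}\subset\cL(x'_k)$.
\end{lemma}

\begin{proof}
Let $h_k\in\GR^{x_k}_{x_k}$ converge to $h=w(1_x)$. We first extend $h_k$ to a suitable local section of $d$. Let $X_1,\dots,X_n\in\VV$ be a frame of $A$ near $x$, and let $\psi_v$ be the time-one flow of $\sum v_iX_i$. The map $\sigma(y,v)=\psi_v(w(1_y))$ is a chart of $\GR$ around $h$, with $d(\sigma(y,v))=y$. So $h_k=\sigma(x_k,v_k)$ with $v_k\to0$. Put $\Phi=r\circ\sigma$, and extend $\Phi$ smoothly to a neighborhood of $(x,0)$ in $\RR^n\times\RR^n$.

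The diffeomorphism $\Phi(\cdot,v_k)$ fixes $x_k$ and preserves all orbits. Its differential $\alpha_k$ at $x_k$ is bounded and has a bounded inverse. If $F$ is the open face of $x_k$, then $\alpha_k$ preserves the flag
\[
 O_k:=\varrho(A_{x_k})\subset T_{x_k}F\subset T_{x_k}M.
\]
It is the identity on $T_{x_k}F/O_k$, by (F1). It is diagonal on $T_{x_k}M/T_{x_k}F$, because each hyperface is preserved.

Next, $\pa_v\Phi(x_k,v_k)=\varrho\circ\beta_k$, where the isomorphisms $\beta_k:\RR^n\to A_{x_k}$ have bounded inverses. Letting $x'\to x_k$ along the orbit in (F2), we see that each $u\in O_k$ has a preimage in $A_{x_k}$ of length at most $\delta(x_k)^{-N}|u|$. Let $\Pi_k$ be the orthogonal projection onto $O_k$, and let $\lambda_k=t_k^{1/2}$. We can then choose linear maps $\ell_k$ with
\[
 \varrho\beta_k\ell_k=(1-\alpha_k)\Pi_k,\qquad\|\ell_k\|\le C\delta(x_k)^{-N}\le C\lambda_k^{-1/2}.
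\]
For $|y-x_k|\le\lambda_k$, put
\[
 s_k(y)=\sigma\big(y,v_k+\ell_k(y-x_k)\big),\qquad\gamma_k(y)=\Phi\big(y,v_k+\ell_k(y-x_k)\big),
\]
where $y\in M$ in the first formula. Since $\lambda_k\|\ell_k\|\to0$, the sections $s_k$ converge uniformly to the constant $h$.

The differential of $\gamma_k$ at $x_k$ is $\Pi_k+\alpha_k(1-\Pi_k)$. It is the identity on $O_k$ and agrees with $\alpha_k$ modulo $O_k$. So it is bounded, has a bounded inverse, and is triangular in a basis that depends only on $x_k$. The derivatives of order $i\ge2$ of the rescaled maps
\[
 \hat\gamma_k(u)=\lambda_k^{-1}\big(\gamma_k(x_k+\lambda_ku)-x_k\big),\qquad|u|\le1,
\]
are $O(\lambda_k^{i-1}\lambda_k^{-i/2})=O(1)$. Hence the $\hat\gamma_k$ and their inverses are defined, and bounded in $\CI$, on a fixed ball about $0$. Since $\gamma_k$ maps interior points of $M$ to interior points and boundary points to boundary points, its local inverse preserves $M$.

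Fix an integer $J>2bN$. The $J$-jets of diffeomorphisms of $(\RR^n,0)$ with triangular differential form a solvable group. Let $D$ be its derived length. Let $\mathbf c$ be the iterated commutator in $2^D$ variables whose values generate the $D$-th derived subgroup of any group.

Apply the construction above to $2^D$ elements $h^i\in\cL(x_k)$. Taylor's formula gives $\mathbf c(\hat\gamma^i_k)(u)=u+O(|u|^J)$, uniformly in $k$. At $u=(x'_k-x_k)/\lambda_k$ this yields
\[
 |\mathbf c(\gamma^i_k)(x'_k)-x'_k|=O(t_k^{J/2})=o\big(\delta(x'_k)^N\big).
\]
Form the same commutator of the sections $s^i_k$, using the rules $(ss')(y)=s(r(s'(y)))s'(y)$ and $s^{-1}(r(s(y)))=s(y)^{-1}$, and evaluate it at $x'_k$. All intermediate points are within $O(t_k)$ of $x_k$. We obtain $g_k\in\GR_{x'_k}$ with $g_k\to\mathbf c(h^i)$ and $r(g_k)=\mathbf c(\gamma^i_k)(x'_k)$. By (F2), $\dist(r(g_k),x'_k)\to0$. By \eqref{eq.L}, $\mathbf c(h^i)\in\cL(x'_k)$.
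\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.solv}]
Consider a limit at $x$, with sequence $(y_k)$ and group $\Lambda$. Passing to a subsequence does not change $\Lambda$. After relabeling, we may thus assume that $\rho_1(y_k)\ge\dots\ge\rho_l(y_k)$. We may also assume that the set of indices $i<l$ with $\rho_{i+1}(y_k)\le\rho_i(y_k)^{5N}$ does not depend on $k$. List these indices, together with $0$ and $l$, as $0=i_0<\dots<i_e=l$. Let $y^a_k$ be obtained from $y_k$ by setting $\rho_i=0$ for $i>i_a$.

The points $y^0_k$ tend to $x$ inside the open face of $x$, so $\delta(y^0_k)$ is bounded below. If $h=w(1_x)\in\GR^x_x$, then $|w(y^0_k)-y^0_k|\to0$. By (F2) and \eqref{eq.L}, it follows that $\cL(y^0_k)=\GR^x_x$. At the other end, $y^e_k=y_k$, and $\cL(y_k)\subset\Lambda$ by \eqref{eq.q}.

For $a<e$, the number $t_k=|y^a_k-y^{a+1}_k|$ is comparable to $\rho_{i_a+1}(y_k)$. For $a\ge1$ and $k$ large we have $\delta(y^a_k)=\rho_{i_a}(y_k)$. The choice of the indices therefore gives, for all $a<e$ and $k$ large,
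\[
 t_k\le\delta(y^a_k)^{4N},\qquad\delta(y^{a+1}_k)\ge t_k^{\,b},\quad b=(5N)^n.
\]
Lemma \ref{lem.step} yields $\cL(y^a_k)^{(D)}\subset\cL(y^{a+1}_k)$. Hence $(\GR^x_x)^{(nD)}\subset\Lambda$. Since $D$ does not depend on the limit, $(\GR^x_x)^{(nD)}\subset\Lambda_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(iii)]
In case (a), the orbits are locally closed by (F1), and Theorem \ref{thm.solv} applies.

In cases (b) and (c), an orbit is a point, is one-dimensional, or is open in its face. So the assumption on the orbits holds. Suppose that the orbit of $x$ has dimension at most one. Since $\GR_x$ is connected, $\pi_0(\GR^x_x)$ is a quotient of the fundamental group of the orbit, hence cyclic. The Lie algebra $\ker\varrho_x$ is solvable: in case (b) it has dimension at most two, and in case (c) we use Proposition \ref{prop.alg}. Hence $\GR^x_x$ and $H_x$ are solvable.

It remains to treat a two-dimensional orbit in case (c). It contains a neighborhood of $x$ in $\pa M$. So (F1) and (F2) hold near $x$, as in Examples \ref{ex.finite}(b), and Theorem \ref{thm.solv} applies again.
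\end{proof}

\section{Counterexamples}\label{sec.counter}

We now prove Theorem \ref{thm.main}(iv). \emph{In this section $1<p<\infty$, the boundary $\pa M\ne\emptyset$ is smooth with defining function $\rho$, and $\Delta\ge0$ is the Laplacian.}

\subsection{An operator that is never Fredholm}
Both examples rest on the next two lemmas.

\begin{lemma}\label{lem.never}
Let $f>0$ be a function on $M_0$ such that $\rho f^p\vol$ extends to a smooth positive density on $M$. Then $V=\Delta f/f$ belongs to $\CI(M)$, and $\Delta-V:B^s_p\to B^{s-2}_p$ is not Fredholm. If $V|_{\pa M}=0$, then $\Delta$ is not Fredholm either.
\end{lemma}

\begin{proof}
For $X\in\VV$, the function $pXf/f$ is the difference of the divergences of $X$ with respect to $f^p\vol$ and to $\vol$. The first is smooth on $M$ because $X$ is tangent to $\pa M$. The second is smooth because $\nabla$ preserves $\VV$. Hence $Df/f\in\CI(M)$ for every differential operator $D$ generated by $\VV$ and $\CI(M)$.

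Let $P=\Delta-V$, so that $Pf=0$. Fix $0\ne\beta\in\CI_c((-2,-1))$, and put $u_k=k^{-1/p}\beta(k^{-1}\log\rho)f$. The norms $\|u_k\|_{L^p}$ converge to a positive number. Since $X\log\rho\in\CI(M)$ for $X\in\VV$, we have $\|Pu_k\|_{W^{j,p}}=O(1/k)$ for all $j$. Thus $Tu_k=(QPu_k,S'Pu_k)\to0$, and Lemma \ref{lem.T} shows that $P$ is not Fredholm. If $V|_{\pa M}=0$, then also $\|\Delta u_k\|_{W^{j,p}}\to0$, and the same argument applies to $\Delta$.
\end{proof}

\begin{lemma}\label{lem.gap}
Let $V\in\CI(M)$ be real and $\theta=2\min(1/p,1/p')$. Suppose that the $L^2$-spectrum of $\Delta_Z$ lies in $[\lambda,\infty)$, $\lambda>0$, and that $|V|\le\theta\lambda/2$ on $\pa M$. Then $(\Delta-V)_Z:B^s_p(Z)\to B^{s-2}_p(Z)$ is invertible.
\end{lemma}

\begin{proof}
The heat semigroup of $Z$ is contractive on $L^1$ and $L^\infty$, and has norm at most $e^{-\lambda t}$ on $L^2$. By interpolation, its norm on $L^p$ is at most $e^{-\theta\lambda t}$. Integrating in $t$ gives $\theta\lambda\|v\|_{L^p}\le\|\Delta_Zv\|_{L^p}$ for $v\in\CI_c(Z)$, and hence for $v\in W^{2,p}(Z)$.

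Let $P=\Delta-V$. As $V_Z=V\circ r_Z$ and $r_Z(Z)\subset\pa M$, we get $\|v\|_{L^p}\le C\|P_Zv\|_{L^p}$. Applied to $v=S_Zu$, this shows that $T_Z$ is bounded below. By Lemma \ref{lem.T}, so is $P_Z$, for every $s$. The same holds for $p'$, and $P_Z$ is symmetric. So $P_Z$ is invertible.
\end{proof}

\subsection{Dimension three}
Let $\Sigma=\Gamma\backslash\HH^2$ be a closed hyperbolic surface of genus two. The next lemma uses the twisting method of \cite{BGSS,CCGS}.

\begin{lemma}\label{lem.germs}
The group $\Gamma$ acts by germs of smooth diffeomorphisms of $(\RR,0)$ in such a way that every $\gamma\ne1$ has the form $\gamma(x)=x+cx^j+O(x^{j+1})$, with $c\ne0$ and $j\ge3$ depending on $\gamma$.
\end{lemma}

\begin{proof}
The group of analytic germs contains a non-abelian free group \cite[Section 3.3]{CCGS}. The $2$-jets form a solvable group, so there are analytic germs $a,b$ of the form $x+O(x^3)$ that generate a free group of rank two.

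By a theorem of Takens \cite{Takens}, a smooth germ that is tangent to the identity, but not to infinite order, is the time-one map of a smooth flow fixing $0$. Let $e_t=x+O(x^3)$ be such a flow with $e_1=[a,b]$. Its Taylor coefficients are polynomials in $t$. Write $\Gamma=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1]=[a_2,b_2]\rangle$, and define morphisms
\[
 \pi_t:(a_1,b_1,a_2,b_2)\mapsto(a,\ b,\ e_tae_{-t},\ e_tbe_{-t}).
\]
For integer $t$ they take values in the free group $\langle a,b\rangle$. Baumslag's lemma \cite{Baumslag,BGSS} states that, for $\gamma\ne1$, we have $\pi_t(\gamma)\ne1$ for all large integers $t$. These germs are analytic, so some Taylor coefficient of $\pi_t(\gamma)(x)-x$ is a nonzero polynomial in $t$. It suffices to choose $t$ outside the countably many roots of these polynomials.
\end{proof}

\begin{theorem}\label{thm.three}
The handlebody $M$ of genus two has a Lie structure and a compatible metric with the following properties. The boundary is a single orbit, and every limit manifold is isometric to $\HH^2\times\RR$. For all $s$ and all $1<p<\infty$, every $\Delta_Z$ is invertible on $B^s_p$, but $\Delta$ is not Fredholm.
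\end{theorem}

\begin{proof}
Cover $\Sigma$ by finitely many small discs $U_i$, lifted to $\HH^2$. Glue the sets $U_i\times[0,\eps)$ near $x=0$ by the maps $(\sigma,x)\mapsto(\gamma\sigma,\gamma(x))$. This is the usual suspension of a group of germs \cite{Haefliger}. A neighborhood of $\{x=0\}$ is a collar of $\Sigma$, and we identify it with a collar of $\pa M$.

Put $t=e^{1/x}$, so that $\pa_t=-x^2e^{-1/x}\pa_x$. For $\gamma$ as in Lemma \ref{lem.germs}, the function
\begin{equation}\label{eq.t}
 (t\circ\gamma)/t=\exp\big(1/\gamma(x)-1/x\big)=1-cx^{j-2}+O(x^{j-1})
\end{equation}
is smooth up to $x=0$. It follows that $\gamma^*dt/dt$ is smooth in $x$ and equals $1$ at $x=0$. So the local frames $\pa_{\sigma_1},\pa_{\sigma_2},\pa_t$ define a Lie structure on $M$, for which $\pa M$ is one orbit. Patching the metrics $g_{\HH^2}+dt^2$ gives a compatible metric. In every chart it has the form $g_{\HH^2}+w^2dt^2$, with $w$ smooth and equal to $1$ at $x=0$.

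A sequence tending to $\pa M$ is represented by points $(\sigma_k,t_k)$ with $\sigma_k$ bounded in $\HH^2$ and $t_k\to\infty$. Consider the maps $(\sigma,\tau)\mapsto[\sigma,t_k+\tau]\in M_0$ on a compact subset of $\HH^2\times\RR$. Only finitely many $\gamma$ can identify two of its points. By \eqref{eq.t}, each $\gamma\ne1$ satisfies
\[
 |t\circ\gamma-t|\sim|c|\,t\,(\log t)^{2-j}\to\infty\qquad(t\to\infty).
\]
So these maps are embeddings for large $k$, and the pulled back metrics converge to $g_{\HH^2}+d\tau^2$. Pointed limits are unique up to isometry. Hence every limit manifold is $\HH^2\times\RR$, whose spectrum is $[1/4,\infty)$. By Lemma \ref{lem.gap}, every $\Delta_Z$ is invertible.

Patching the densities $d\sigma\,dx/x$ gives a density $w'\,d\sigma\,dx/x$, with $w'=1$ at $x=0$. Extend it to a positive density on $M_0$, and write it as $f^p\vol$. Then $f^p=(w'/w)\,xe^{-1/x}$ near $\pa M$. So $X\log f$ vanishes on $\pa M$ for every $X\in\VV$, and hence so does $\Delta f/f$. By Lemma \ref{lem.never}, $\Delta$ is not Fredholm.
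\end{proof}

\subsection{A real-analytic example}
The next example is a manifold with foliated boundary, in the sense of Rochon \cite{Rochon}.

\begin{theorem}\label{thm.four}
For every $1<p<\infty$ there are a real-analytic Lie manifold of dimension four and a function $V\in\CI(M)$ such that every $(\Delta-V)_Z$ is invertible on $B^s_p$, but $\Delta-V$ is not Fredholm.
\end{theorem}

\begin{proof}
Let $\hat\Sigma\to\Sigma$ be a normal covering whose group $\mathbb F$ is free of rank two. Since $\mathbb F$ is not amenable, the bottom $\lambda$ of the spectrum of $\hat\Sigma$ is positive \cite{Brooks}.

For $1\ne\gamma\in\mathbb F$, the function $\pi\mapsto\operatorname{tr}\pi(\gamma)$ is analytic on the connected manifold $\operatorname{Hom}(\mathbb F,SL_2(\RR))$. It is not identically $2$, as a Schottky representation shows. By Baire's theorem, there are representations $\pi$, arbitrarily close to the trivial one, such that $\pi(\gamma)-1$ is invertible for all $\gamma\ne1$.

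For such a $\pi$, let $M=(\hat\Sigma\times\overline{\RR^2})/\mathbb F$, where $\overline{\RR^2}$ is the radial compactification. The vector fields on $\hat\Sigma$ and the constant vector fields on $\RR^2$ locally generate a real-analytic Lie structure on $M$.

Choose $0\le\varphi\in\CI_c(\hat\Sigma)$ with $\sum_\gamma\varphi(\gamma\sigma)=1$. Let $h_\sigma$ be the quadratic form $v\mapsto\sum_\gamma\varphi(\gamma\sigma)|\pi(\gamma)v|^2$, rescaled to have determinant $1$. The metric $g_{\hat\Sigma}+h_\sigma$ on $\hat\Sigma\times\RR^2$ is invariant under $\mathbb F$ and under the translations of $\RR^2$. It descends to a compatible metric on $M_0$, and its volume density is $d\sigma\,dv$.

If $|v_k|\to\infty$, then $|\pi(\gamma)v_k-v_k|\to\infty$ for every $\gamma\ne1$. So the local isometries $(\sigma,v)\mapsto[\sigma,v_k+v]$ are eventually injective on each compact set. Every limit manifold is thus isometric to $\hat\Sigma\times\RR^2$ with the above metric. By Fubini's theorem,
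\[
 \int|du|^2\ge\int|d_\sigma u|^2\ge\lambda\int|u|^2,\qquad u\in\CI_c(\hat\Sigma\times\RR^2).
\]

The function $\rho=(1+h_\sigma(v))^{-1/2}$ defines $\pa M$, and $\rho^3\vol$ is a smooth positive density on $M$. So Lemma \ref{lem.never} applies to $f=\rho^{2/p}$, and $\Delta-V$ is not Fredholm for $V=\Delta f/f$. Since $\det h_\sigma=1$, the Laplacian is the sum of $\Delta_{\hat\Sigma}$ and the flat Laplacians of the fibers. At the boundary point in the direction $v$, therefore,
\[
 V=h_\sigma(v)^{1/p}\,\Delta_{\hat\Sigma}\big(h_\sigma(v)^{-1/p}\big).
\]
As $\pi$ tends to the trivial representation, $h$ tends to the Euclidean form in $\CI$ on a fundamental domain. So $\sup_{\pa M}|V|\to0$, while $\lambda$ is fixed. For $\pi$ close enough to the trivial representation, Lemma \ref{lem.gap} shows that every $(\Delta-V)_Z$ is invertible.
\end{proof}

Taking the product with a flat torus multiplies all limit manifolds by that torus, and changes neither $f$ nor the lower bounds for the spectra. Theorems \ref{thm.three} and \ref{thm.four} therefore extend to all higher dimensions. This proves Theorem \ref{thm.main}(iv).

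\begin{remark}
The manifold $\HH^2\times\RR$ is itself a Lie manifold, for the product of the $0$-structure and the $b$-structure. All its limit manifolds are $\HH^2\times\RR$, and its Laplacian is invertible on Sobolev spaces. Comparing with Theorem \ref{thm.three}, we see that the Riemannian manifolds $Z$ and the operators $\Delta_Z$ do not determine whether $\Delta$ is Fredholm.
\end{remark}

\begin{remark}
The bottom of the spectrum does not decrease on passing to a covering. Hence, for $p=2$, the operators on the fibers $\GR_x$, $x\in\pa M$, are invertible in both examples, whatever $\GR$ is. So the criterion also fails in the form used in \cite{CNQ}.
\end{remark}

\begin{remark}
Theorem \ref{thm.main} determines the exponents and the dimensions for which $(\mathrm C_p)$ always holds. We have not characterized the individual Lie manifolds that satisfy it for $1<p<\infty$: the assumptions of part (ii) are only shown to be sufficient.
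\end{remark}

\end{document}
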